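# A short proof of the Bernstein–von Mises theorem for smooth functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short, self-contained proof is given of the general semiparametric Bernstein–von Mises theorem of Castillo and Rousseau. The first- and second-order cases both follow from one exact identity, whose three error terms are the three quantities assumed to be small. Weak convergence is then obtained from a finite covering argument. The identity also shows that the published second-order statement needs two conditions which its proof uses without stating them. Counterexamples show that neither can be dropped, and a change of centering makes one of them unnecessary.

## 1. Introduction

Credible intervals can be read as confidence intervals when the posterior distribution is asymptotically Gaussian with the right center and variance. In regular parametric models this is guaranteed by the Bernstein–von Mises (BvM) theorem; see van der Vaart [12]. For a functional of an infinite-dimensional parameter, the prior may leave a bias and further conditions are needed. General results of this kind were obtained by Shen [11], Castillo [3], Rivoirard and Rousseau [9] and Bickel and Kleijn [1].

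The standard formulation is Theorem 2.1 of Castillo and Rousseau [4]. For a functional $\psi$ with a linear expansion (case A1) or a quadratic one (case A2), it computes the posterior Laplace transform of $\psi(\eta)$ and gives conditions under which

$$
\Pi\big[\sqrt n(\psi(\eta)-\hat\psi)-\mu_n \,\big|\, Y^n\big]\rightsquigarrow \mathcal N(0,V_0) \tag{1.1}
$$

in probability. Here $\hat\psi$ is a centering and $\mu_n$ is the bias due to the prior.

Later versions, such as those of Gao and Zhou [6] and L'Huillier et al. [7], concern approximately linear functionals. The passage from Laplace transforms to (1.1) is Lemma 1 in the supplement to [4]. Ray and van der Vaart [8, Lemma 14] prove such a lemma by extracting almost surely convergent subsequences and then applying a deterministic continuity theorem. Recently, Rosa [10] obtained quantitative BvM theorems by Stein's method. They require a differentiable prior density on a finite-dimensional manifold, and so do not contain the theorem of [4]. We know of no proof of case A2 other than the original one.

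This paper makes three contributions.

1. *One identity for both cases.* In [4], the perturbation of $\eta$ is a sum of three vectors, whose products are expanded and simplified in successive approximations. We keep it as a single vector and center at $W_n$ evaluated on the part of that vector which does not depend on $\eta$. There is then only one cancellation, and the computation is exact. One hypothesis of [4] is no longer needed.

2. *A direct passage to weak convergence.* On a suitable compact set of laws, finitely many values of the Laplace transform control the distance to the Gaussian. A union bound gives (1.1), without subsequences, diagonal extraction or a continuity theorem.

3. *The scope of the statement.* Case A1 is recovered exactly as published. Case A2 is recovered under two conditions, (L) and (C) below, which the original proof uses tacitly. Read literally, without them, the published statement is false.

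The strategy of absorbing the Laplace exponent into a shift of the parameter comes from [9] and [4], and the second-order path is that of [4]. A relation like (4.2) below, between the functional and a directional score, also appears in [10]. Combining compactness with uniqueness of Laplace transforms is classical; see Curtiss [5].

Section 2 states the result and Section 3 gives the counterexamples. The proofs are in Section 4 and do not depend on Section 3.

### Model, prior and notation

The data $Y^n$ come from a dominated model $\{P^n_\eta,\ \eta\in S\}$ with log-likelihood $\ell_n$, where $S$ is a subset of a linear space. The true parameter is $\eta_0$. The prior $\Pi$ may depend on $n$, and $\psi:S\to\mathbb R$ is the functional of interest. As in [4], functions integrated against $\Pi$ are taken to be measurable. The symbol $o_p$ refers to $P^n_{\eta_0}$, in outer probability where necessary.

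For laws $P,Q$ on $\mathbb R$, let $\beta(P,Q)$ be the supremum of $|\int f\,d(P-Q)|$ over 1-Lipschitz functions with $|f|\le1$. This distance metrises weak convergence, and (1.1) means that the $\beta$-distance between its two sides is $o_p(1)$. We write $L_Q(t)=\int e^{tx}\,dQ(x)$.

## 2. Main result

Let $(\mathcal H,\langle\cdot,\cdot\rangle)$ be a Hilbert space, possibly depending on $n$. Let $A_n\subset S$ be measurable sets such that

$$
\Pi[A_n\mid Y^n]=1+o_p(1),\qquad A_n-\eta_0\subset\mathcal H. \tag{2.1}
$$

Denote by $E_n$ the expectation under $\Pi[\,\cdot\mid Y^n,A_n]$. Throughout, $u=\eta-\eta_0$.

*LAN expansion.* Let $W_n$ be a random, almost surely linear form on $\mathcal H$. Whenever $u\in\mathcal H$, define $R_n$ by

$$
\ell_n(\eta)-\ell_n(\eta_0)=-\frac n2\|u\|^2+\sqrt n\,W_n(u)+R_n(\eta). \tag{2.2}
$$

In [4] it is also required that $W_n(h)\rightsquigarrow\mathcal N(0,\|h\|^2)$ for each $h$. The proof does not use this.

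*Functional smoothness.* Let $a\in\mathcal H$ and let $B$ be a self-adjoint operator on $\mathcal H$, both of norm at most a constant $C_1$. These are the objects $\psi_0^{(1)}$ and $\psi_0^{(2)}$ of [4]. Define $r$ by

$$
\psi(\eta)=\psi(\eta_0)+\langle a,u\rangle+\tfrac12\langle Bu,u\rangle+r(\eta). \tag{2.3}
$$

*The path.* Given a random $w_n\in\mathcal H$, define $\Delta_n$ by

$$
W_n(h)=\langle w_n,h\rangle+\Delta_n(h). \tag{2.4}
$$

The path of [4] is

$$
\eta_t=\eta-\frac{t\,g}{\sqrt n},\qquad\text{where}\quad g=g(\eta)=v_n+\tfrac12Bu,\qquad v_n=a+\frac{Bw_n}{2\sqrt n}. \tag{2.5}
$$

The prior enters through the ratio

$$
\rho_n(t)=\frac{\int_{A_n}e^{\ell_n(\eta_t)}\,d\Pi(\eta)}{\int_{A_n}e^{\ell_n(\eta)}\,d\Pi(\eta)}=E_n\big[e^{\ell_n(\eta_t)-\ell_n(\eta)}\big].
$$

**Assumption A.** For each real $t$, we have $\eta_t\in S$ for $\eta\in A_n$ and $n$ large, and

$$
\sup_{\eta\in A_n}\big|t\sqrt n\,r(\eta)+R_n(\eta)-R_n(\eta_t)\big|=o_p(1). \tag{2.6}
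$$

Moreover,

$$
\sup_{\eta\in A_n}|\Delta_n(Bu)|=o_p(1), \tag{2.7}
$$

$$
\sup_{\eta\in A_n}\big|\|g\|^2-\|v_n\|^2\big|=o_p(1). \tag{2.8}
$$

**Theorem 2.1.** *Suppose that (2.1) and Assumption A hold, and set*

$$
\tilde\psi=\psi(\eta_0)+\frac{W_n(v_n)}{\sqrt n},\qquad V_n=\|v_n\|^2 .
$$

*Then, for every real $t$,*

$$
E_n\big[e^{t\sqrt n(\psi(\eta)-\tilde\psi)}\big]=e^{t^2V_n/2+o_p(1)}\,\rho_n(t). \tag{2.9}
$$

*Suppose in addition that $V_n=V_0+o_p(1)$ for some $V_0>0$, and that for some possibly random reals $\mu_n$ and each $t\in[-1,1]$,*

$$
\rho_n(t)=e^{\mu_nt}(1+o_p(1)). \tag{2.10}
$$

*Then the posterior distribution of $\sqrt n(\psi(\eta)-\tilde\psi)-\mu_n$ converges weakly to $\mathcal N(0,V_0)$ in probability.*

The proof is in Section 4.1. We now recover the formulation of [4], which uses

$$
\hat\psi=\psi(\eta_0)+\frac{W_n(a)}{\sqrt n}+\frac{\langle w_n,Bw_n\rangle}{2n},\qquad V_{0,n}=\Big\|a-\frac{Bw_n}{2\sqrt n}\Big\|^2 .
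$$

Both of its cases assume (2.1), that $\eta_t\in S$, and (2.6).

*Case A1.* Here $B=0$, and we may take $w_n=0$.

*Case A2.* Here (2.7) holds and, for some $\varepsilon_n\to0$,

$$
\begin{gathered}
\Pi\big[\eta\in A_n,\ \|u\|\le\varepsilon_n/2\mid Y^n\big]=1+o_p(1),\\
\varepsilon_n\|w_n\|=o_p(\sqrt n),\qquad \langle w_n,Ba\rangle=o_p(\sqrt n).
\end{gathered} \tag{2.11}
$$

The last two conditions are written as one sum in [4], which we read as a bound on each term.

The proof in [4, Section 6.1] replaces $\|g\|^2$ by $\|v_n\|^2$ uniformly on $A_n$. It also replaces $W_n(\eta_t-\eta)$ by $\langle w_n,\eta_t-\eta\rangle$. These two steps rely, respectively, on

$$
\text{(L)}\quad \|u\|\le\varepsilon_n\ \text{ on }A_n,\qquad\qquad \text{(C)}\quad \Delta_n(Bw_n)=o_p(\sqrt n).
$$

**Corollary 1** (Castillo and Rousseau [4, Theorem 2.1]). *In case A1, and in case A2 under (L) and (C), both assertions of Theorem 2.1 hold with $\hat\psi$ and $V_{0,n}$ in place of $\tilde\psi$ and $V_n$.*

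*In case A2 with neither (L) nor (C) assumed, Theorem 2.1 applies as it stands to the sets $A_n\cap\{\|u\|\le\varepsilon_n\}$.*

**Remark 1.** The path has a simple explanation. Put $\hat\eta=\eta_0+w_n/\sqrt n$ and suppose that $r$, $R_n$ and $\Delta_n$ vanish. Then $g$ is the gradient of $\psi$ at the midpoint of $\eta$ and $\hat\eta$. Since $\psi$ is quadratic, $\psi(\eta)-\psi(\hat\eta)=\langle g,\eta-\hat\eta\rangle$. Up to a constant, the log-likelihood is $-n\|\eta-\hat\eta\|^2/2$, so a shift along $g$ produces exactly this inner product.

**Remark 2.** Condition (L) only restricts the choice of $A_n$. Condition (C) holds in the white noise application of [4], where $B=2I$, if $w_n$ is the projection of the noise on finitely many basis functions. Indeed, $\Delta_n$ then vanishes on their span, which contains $Bw_n$. The condition on $\langle w_n,Ba\rangle$ in (2.11) serves only to change the sign in $V_n$ to the one in $V_{0,n}$.

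## 3. Counterexamples in case A2

Both examples satisfy all the hypotheses printed in [4], including asymptotic normality of $W_n$ and (2.10) for every real $t$. In both, $\eta_0=0$ and $r=R_n=0$, and the $\xi_k$ are independent standard normal variables.

### 3.1. Condition (C) cannot be dropped

Observe $\eta+\xi/\sqrt n$ in $S=\mathcal H=\mathbb R^2$, so that $W_n(h)=\langle\xi,h\rangle$. Let $\psi(\eta)=\eta_1+\eta_2^2$, which gives $a=(1,0)$ and $B=\operatorname{diag}(0,2)$. Let $\Pi$ be uniform on $[-1,1]\times\{0\}$, and choose

$$
\varepsilon_n=n^{-1/4},\qquad A_n=[-\varepsilon_n,\varepsilon_n]\times\{0\},\qquad w_n=(0,n^{1/4}).
$$

Then $Ba=0$, and $Bu=0$ on $A_n$. Hence (2.7), (2.11) and (L) hold, and $V_{0,n}\to1$. Since $\eta_t=(\eta_1-t/\sqrt n,\,-tn^{-3/4})$,

$$
\rho_n(t)=e^{-t\xi_2n^{-1/4}-t^2n^{-1/2}/2}\;
\frac{\int_{|z|\le n^{1/4}}e^{-(z-t-\xi_1)^2/2}\,dz}{\int_{|z|\le n^{1/4}}e^{-(z-\xi_1)^2/2}\,dz}=1+o_p(1).
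$$

Thus (2.10) holds with $\mu_n=0$. However, $\hat\psi=(\xi_1+1)/\sqrt n$, so the posterior distribution of $\sqrt n(\psi(\eta)-\hat\psi)$ tends to $\mathcal N(-1,1)$. With the centering $\tilde\psi$, the limit is $\mathcal N(0,1)$.

### 3.2. Condition (L) cannot be dropped

Let $S=\mathcal H=\ell^2$, with canonical basis $(e_k)$. Observe $\eta_k+\xi_k/\sqrt n$ for $k\le n$, together with an independent Bernoulli variable that equals $0$ with probability $\exp(-\frac n2\sum_{k>n}\eta_k^2)$. Under $\eta_0=0$, expansion (2.2) holds with $R_n=0$ and $W_n(h)=\sum_{k\le n}\xi_kh_k$.

Take $w_n=0$ and $\psi(\eta)=\eta_1+\sum_{k\ge1}\eta_{2k}\eta_{2k+1}$. Then $a=e_1$, and $B$ annihilates $e_1$ and exchanges $e_{2k}$ with $e_{2k+1}$. Condition (C) holds, $\hat\psi=\xi_1/\sqrt n$ and $V_{0,n}=1$.

For $|x|\le n^{3/2}$, put

$$
\eta^x=2\sqrt n\,(\cos\theta\;e_{2n}+\sin\theta\;e_{2n+1}),\qquad \theta=\tfrac12\arcsin\frac{x}{2n^{3/2}} .
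$$

Then $\sqrt n\,\psi(\eta^x)=x$, $\ \|g(\eta^x)\|^2=1+n$ and $\ell_n(\eta^x)-\ell_n(0)=-2n^2$.

Let $\nu_n$ be the measure with density $(e^{x^2/(2n^2)}-1)\mathbf 1_{|x|\le n^{3/2}}$ with respect to $\mathcal N(0,n)$. With $T\sim\mathcal N(t,1/n)$, completing the square and using dominated convergence gives

$$
m_n(t):=\int e^{tx-nt^2/2}\,d\nu_n(x)=E\big[(e^{T^2/2}-1)\mathbf 1_{|T|\le\sqrt n}\big]\longrightarrow e^{t^2/2}-1 .
$$

Let $\Pi$ be proportional to $\delta_0+e^{2n^2}\int\delta_{\eta^x}\,d\nu_n(x)$, and let $A_n$ consist of $0$ and the points $\eta^x$. The posterior is proportional to $\delta_0+\int\delta_{\eta^x}\,d\nu_n(x)$. It gives mass $1/(1+m_n(0))\to1$ to the point $0$, so (2.11) holds. Condition (2.7) holds because $W_n(Bu)=0$ on $A_n$.

On $A_n$, expansion (2.2) gives $\ell_n(\eta_t)-\ell_n(\eta)=t(\sqrt n\,\psi(\eta)-\xi_1)-t^2\|g\|^2/2$. Therefore

$$
\rho_n(t)=e^{-t\xi_1-t^2/2}\,\frac{1+m_n(t)}{1+m_n(0)}=e^{-t\xi_1}(1+o(1)),
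$$

which is (2.10) with $\mu_n=-\xi_1$. Yet the posterior distribution of $\sqrt n(\psi(\eta)-\hat\psi)-\mu_n=\sqrt n\,\psi(\eta)$ tends to $\delta_0$.

The Laplace formula fails as well. For $t\ne0$, its right side is bounded in probability, while its left side is $e^{-t\xi_1}(1+e^{nt^2/2}m_n(t))/(1+m_n(0))$, which tends to infinity.

## 4. Proofs

### 4.1. Proof of Theorem 2.1

*The identity.* Fix $t$ and $\eta\in A_n$, and set $D=\sqrt n\langle g,u\rangle-W_n(g)$. Since $\eta_t-\eta_0=u-tg/\sqrt n$, expansion (2.2) gives

$$
\ell_n(\eta_t)-\ell_n(\eta)=tD-\frac{t^2}2\|g\|^2+R_n(\eta_t)-R_n(\eta). \tag{4.1}
$$

By (2.3) and (2.4), the two terms of $D$ are

$$
\begin{aligned}
\sqrt n\langle g,u\rangle&=\sqrt n\big(\psi(\eta)-\psi(\eta_0)-r(\eta)\big)+\tfrac12\langle Bw_n,u\rangle,\\
W_n(g)&=\sqrt n\big(\tilde\psi-\psi(\eta_0)\big)+\tfrac12\langle w_n,Bu\rangle+\tfrac12\Delta_n(Bu).
\end{aligned}
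$$

The inner products on the right cancel because $B$ is self-adjoint, so

$$
D=\sqrt n\big(\psi(\eta)-\tilde\psi-r(\eta)\big)-\tfrac12\Delta_n(Bu). \tag{4.2}
$$

Substituting in (4.1) yields

$$
\begin{aligned}
t\sqrt n\big(\psi(\eta)-\tilde\psi\big)={}&\frac{t^2}2V_n+\ell_n(\eta_t)-\ell_n(\eta)\\
&+\big[t\sqrt n\,r(\eta)+R_n(\eta)-R_n(\eta_t)\big]+\frac t2\Delta_n(Bu)+\frac{t^2}2\big(\|g\|^2-V_n\big).
\end{aligned} \tag{4.3}
$$

By (2.6)–(2.8), the second line is $o_p(1)$ uniformly on $A_n$. Exponentiating and applying $E_n$ proves (2.9).

*The limit.* Let $\gamma=\mathcal N(0,V_0)$, and let $Q_n$ be the law of $\sqrt n(\psi(\eta)-\tilde\psi)-\mu_n$ under $\Pi[\,\cdot\mid Y^n,A_n]$. Removing the conditioning on $A_n$ moves $Q_n$ by at most $2\Pi[A_n^c\mid Y^n]=o_p(1)$ in the distance $\beta$. It therefore suffices to show that $\beta(Q_n,\gamma)=o_p(1)$.

By (2.9) and (2.10), $L_{Q_n}(t)\to L_\gamma(t)$ in probability for each $|t|\le1$. Taking $t=\pm1$ shows that, with probability tending to one, $Q_n$ belongs to the set of laws

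$$
K=\Big\{Q:\ \int\cosh x\,dQ(x)\le 2e^{V_0/2}\Big\}.
$$

This set is tight and weakly closed, hence compact. For $|t|<1$, the map $Q\mapsto L_Q(t)$ is continuous on $K$ by uniform integrability, since $e^{tx}/\cosh x\to0$ as $|x|\to\infty$.

A law whose Laplace transform is finite on $(-1,1)$ is determined by these values [2, Section 30]. Hence the relatively open sets

$$
U_{t,\delta}=\{Q\in K:\ |L_Q(t)-L_\gamma(t)|>\delta\},\qquad |t|<1,\ \delta>0,
$$

cover $K\setminus\{\gamma\}$. Given $\epsilon>0$, finitely many of them cover the compact set $\{Q\in K:\beta(Q,\gamma)\ge\epsilon\}$. Each contains $Q_n$ with probability tending to zero. By the union bound, so does their union, and $\beta(Q_n,\gamma)=o_p(1)$. $\qquad\blacksquare$

### 4.2. Proof of Corollary 1

In case A1, conditions (2.7) and (2.8) are trivial, $\tilde\psi=\hat\psi$ and $V_n=V_{0,n}$.

In case A2, whenever $\|u\|\le\varepsilon_n$,

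$$
\big|\|g\|^2-\|v_n\|^2\big|=\big|\langle v_n,Bu\rangle+\tfrac14\|Bu\|^2\big|
\le C_1^2\,\varepsilon_n\Big(1+\frac{\|w_n\|}{2\sqrt n}+\frac{\varepsilon_n}4\Big)=o_p(1).
$$

Together with (2.11), this shows that Theorem 2.1 applies to $A_n\cap\{\|u\|\le\varepsilon_n\}$, which equals $A_n$ under (L). Finally,

$$
\sqrt n(\tilde\psi-\hat\psi)=\frac{\Delta_n(Bw_n)}{2\sqrt n},\qquad V_n-V_{0,n}=\frac{2\langle w_n,Ba\rangle}{\sqrt n},
$$

and these are $o_p(1)$ by (C) and (2.11), respectively. $\qquad\blacksquare$

**Remark 3.** For the normal limit in case A2, condition (L) can be weakened to $\sup_{A_n}\|u\|=O(1)$, provided that (2.10) holds for all real $t$, as in [4]. So the sets in Section 3.2 had to be unbounded.

To see this, put $X=\sqrt n(\psi(\eta)-\tilde\psi)-\mu_n$ and $G=\|g\|^2$. By (4.3) and (2.10), $E_n[e^{tX-t^2G/2}]\to1$ in probability for every $t$. Since $\sup_{A_n}G=O_p(1)$, it follows that $E_n[e^{2tX}]=O_p(1)$. By (2.11), $G$ tends to $V_0$ in posterior probability, so $E_n[(e^{-t^2G/2}-e^{-t^2V_0/2})^2]=o_p(1)$. The Cauchy–Schwarz inequality gives $E_n[e^{tX}]\to e^{t^2V_0/2}$ in probability, and the second half of Section 4.1 applies.
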